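\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,tikz-cd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fadj}{\mathfrak{adj}}
\newcommand{\fmnd}{\mathfrak{mnd}}
\newcommand{\Lax}{\mathrm{Fun}^{\mathrm{lax}}}
\newcommand{\Oplax}{\mathrm{Fun}^{\mathrm{oplax}}}
\newcommand{\FUN}{\mathrm{FUN}}
\newcommand{\Map}{\mathrm{Map}}
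\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ADJ}{\mathrm{ADJ}_{*}}
\newcommand{\MND}{\mathrm{MND}_{*}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\Ret}{\mathrm{Ret}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\coHopf}{\mathrm{coHopf}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\RMod}{\mathrm{RMod}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\eps}{\varepsilon}

\title[On retracts, fibre functors, and Hopf algebras]{On retracts, fibre functors,\\ and Hopf algebras in $(\infty,3)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Johnson-Freyd and Reutter attach a coHopf algebra to every adjunctible retract in a pointed $(\infty,3)$-category. They ask for the universal property of this construction, and for the $1$-localization of the $(\infty,3)$-category of retracts. We answer both questions under a completeness hypothesis satisfied by the usual $(\infty,3)$-categories of modules. The $1$-localization agrees with that of fibre functors and oplax monoidal morphisms, and Tannakian reconstruction exhibits the coHopf algebras as a reflective subcategory of it, which is in general proper. The main step is a comparison of adjunctions and monads in $(\infty,3)$-categories, based on Haugseng's treatment of lax transformations.
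\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Fix an $(\infty,3)$-category $\cC$ with a base object $*$. The endomorphisms of $*$ form a monoidal $(\infty,2)$-category $\Omega\cC$ with unit $\one$, and those of $\one$ form an $\mathbb{E}_2$-monoidal $\infty$-category $\Omega^2\cC$. In the basic example $\Omega\cC$ consists of linear categories and $\Omega^2\cC$ of vector spaces. Tannakian reconstruction involves three kinds of data in $\cC$:
\begin{enumerate}[(A)]
\item An \emph{adjunctible retract} is a left adjoint $f\colon *\to X$ and a right adjoint $g\colon X\to *$, with an equivalence $\one\simeq gf$ whose mate $g^L\to f$ is a left adjoint.
\item A \emph{Hopf fibre functor} is an algebra $S$ in $\Omega\cC$ with an augmentation $\eps\colon S\to\one$ that has a right adjoint satisfying the projection formula.
\item A \emph{coHopf algebra} is a bialgebra in $\Omega^2\cC$ whose coopposite has an antipode.
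\end{enumerate}
A retract gives the fibre functor $S=gg^L$, and a fibre functor gives the bialgebra $\eps\eps^R$. Johnson-Freyd and Reutter \cite{JFR} assemble the retracts into an $(\infty,3)$-category $\Ret(\cC)$ and construct a functor
\[ H\colon \Ret(\cC)\to\coHopf(\Omega^2\cC), \]
by taking the lax smash square of the inclusion of the walking monad in the walking adjunction. They also prove that any coHopf algebra in a presentably $\mathbb{E}_2$-monoidal $\infty$-category comes from some retract. This leaves open how far $H$ is from being an equivalence, and they raise two questions about this.\footnote{They are the second and fifth questions at the end of \cite[\S 1]{JFR}.} First, the functor from adjunctions to monads has an adjoint when Eilenberg--Moore objects exist; what universal property does $H$ inherit, and does it recover classical Tannaka duality? Second, $H$ factors through the $\infty$-category $L_1\Ret(\cC)$ obtained by inverting all $2$- and $3$-morphisms; what is this $\infty$-category?

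We answer both questions for the $(\infty,3)$-categories that we call \emph{admissible} (Definition~\ref{defn:adm}). These are locally presentable and have Eilenberg--Moore objects and certain geometric realizations. Every presentably $\mathbb{E}_2$-monoidal $\infty$-category is $\Omega^2$ of an admissible $(\infty,3)$-category of modules (Example~\ref{ex:adm}). We make no claim about $L_1\Ret(\cC)$ without such a hypothesis.

Let $\Fib(\cC)$ be the $(\infty,2)$-category of Hopf fibre functors, oplax monoidal morphisms over $\one$, and monoidal transformations over $\one$. In \S\ref{sec:ret} we compute the $1$-localization:

\begin{thm}\label{thm:L1}
If $\cC$ is admissible, then taking a retract to its fibre functor gives an equivalence
\[ L_1\Ret(\cC)\xrightarrow{\ \sim\ } L_1\Fib(\cC). \]
\end{thm}

Thus the mapping spaces of $L_1\Ret(\cC)$ are the classifying spaces of $\infty$-categories of oplax monoidal morphisms. In \S\ref{sec:hopf} we use this to obtain the universal property:

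\begin{thm}\label{thm:tannaka}
If $\cC$ is admissible, then $H\colon L_1\Ret(\cC)\to\coHopf(\Omega^2\cC)$ has a fully faithful right adjoint. More precisely, every coHopf algebra comes from a retract $X_1$ whose fibre functor is comonadic, and for such an $X_1$ and any retract $X_0$ we have
\[ \Map_{L_1\Ret(\cC)}(X_0,X_1)\xrightarrow{\ \sim\ }\Map(HX_0,HX_1). \]
\end{thm}

For vector spaces, the right adjoint takes a coHopf algebra to the module categories over its monoidal category of comodules. The unit is the classical comparison functor to comodules.\footnote{For ordinary categories, the adjunction between (B) and (C) with strong monoidal functors is well known; see \cite{JS,Majid,Schaeppi}. The transfer of monoidal structures to Eilenberg--Moore $\infty$-categories is studied by Heine \cite{Heine}.} The localization cannot be omitted: $\Ret(\cC)\to\coHopf(\Omega^2\cC)$ has no right adjoint unless $\Omega^2\cC$ is an $\infty$-groupoid (Remark~\ref{rmk:noadj}).

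In \S\ref{sec:fin} we show that $H$ becomes an equivalence under a finiteness condition, but not in general:

\begin{thm}\label{thm:fin}\
\begin{enumerate}[(i)]
\item If $\cC$ is admissible, then $H$ identifies the full subcategory of $L_1\Ret(\cC)$ where $\eps$ is also a right adjoint with the $\infty$-category of dualizable coHopf algebras.
\item If $\cC$ is admissible and $\Omega\cC$ consists of the cocomplete linear categories over a field $\Bbbk$, then the category of Artin local $\Bbbk$-algebras with residue field $\Bbbk$ embeds fully faithfully in $L_1\Ret(\cC)$, and $H$ takes all of them to the trivial Hopf algebra.
\end{enumerate}
\end{thm}

Our method comes from Haugseng \cite{Hau}, who studies diagrams of adjunctions by transposing them, via the Gray tensor product, into single adjunctions in a lax functor category. We apply his comparison of adjunctions and monads \emph{inside} the lax arrow category of an $(\infty,3)$-category. This gives the following result, proved in \S\ref{sec:mnd} after some preliminaries in \S\S\ref{sec:lax}--\ref{sec:eff}. Here $\ADJ(\cE)$ and $\MND(\cE)$ consist of adjunctions and monads at the base object, with oplax morphisms.

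\begin{thm}\label{thm:mnd}
Let $\cE$ be a locally presentable pointed $(\infty,3)$-category. Then the functors induced by $\ADJ(\cE)\to\MND(\cE)$ on mapping $(\infty,2)$-categories have fully faithful right adjoints. In particular, $L_1\ADJ(\cE)\to L_1\MND(\cE)$ is fully faithful.
\end{thm}

\section{Lax Transformations and Adjunctions}\label{sec:lax}
This section sets up our conventions, which follow \cite{JFR}, and states the known results that we rely on.

\begin{notation}
For an $(\infty,\infty)$-category $\cW$ we write $\iota_n\cW$ for its underlying $(\infty,n)$-category, $\|\cW\|$ for the space obtained by inverting all cells, and $\cW^\circ$ for the result of reversing all cells. The $\infty$-category $L_1\cW$ has mapping spaces $\|\cW(x,y)\|$, since $\|{-}\|$ preserves products. An adjoint $1$-morphism of $\cW$ becomes invertible in $L_1\cW$, and an adjoint functor becomes an equivalence under $\|{-}\|$. We write $\FUN$ for the cartesian internal Hom. A morphism in an $(\infty,2)$-category is \emph{monadic} if it is a right adjoint and is representably monadic, and dually for \emph{comonadic}.
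\end{notation}

\begin{notation}
Let $\otimes$ be the Gray tensor product \cite{Campion} and $\wedge$ the associated smash product. We write $\Lax(T,-)$, $\Oplax(T,-)$ and $[A,-]$ for the right adjoints of $T\otimes-$, $-\otimes T$ and $-\wedge A$. Associativity gives the \emph{transposition} equivalence
\begin{equation}\label{eq:transp}
\Lax(T,[A,\cE])\simeq[A,\Lax(T,\cE)].
\end{equation}
We have $\Omega\simeq[B\mathbb{N},-]$, and Masuda \cite{Masuda} constructs a natural equivalence $B\mathbb{N}\wedge A\simeq A^\circ\wedge B\mathbb{N}$. Hence
\begin{equation}\label{eq:loops}
\Omega\Lax(T,\cE)\simeq\Lax(T,\Omega\cE),\qquad \Omega[A,\cE]\simeq[A^\circ,\Omega\cE].
\end{equation}
Let $\fadj$ be the walking adjunction, pointed at the source of the left adjoint, and $\fmnd\subseteq\fadj$ the walking monad. Put $\ADJ(\cE):=[\fadj,\cE]$ and $\MND(\cE):=[\fmnd,\cE]$.
\end{notation}

\begin{remark}\label{rmk:arrow}
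The formula for the Gray cylinder on a suspension (see \cite{Loubaton,Masuda}) describes the two arrow categories. For $t\colon T_0\to T_1$ and $z\colon Z_0\to Z_1$ in $\cW$ there is a pullback square
\[
\begin{tikzcd}[column sep=huge]
\Lax([1],\cW)(t,z)\arrow{r}\arrow{d} & \Lax([1],\cW(T_0,Z_1))\arrow{d}\\
\cW(T_0,Z_0)\times\cW(T_1,Z_1)\arrow{r}{(z\circ-,\,-\circ t)} & \cW(T_0,Z_1)^{\times2}.
\end{tikzcd}
\]
So a morphism $t\to z$ is a triple $(x_0,x_1,c\colon zx_0\to x_1t)$, and composition is by pasting. The same holds with $\Oplax$ in both places and with $c\colon x_1t\to zx_0$. The fibre of $\Lax([1],\cW)\to\cW^{\times 2}$ at $(X_0,X_1)$ is $\cW(X_0,X_1)^\circ$.
\end{remark}

\begin{thm}[Haugseng, Heine]\label{thm:H}
The following hold, naturally in the pointed $(\infty,2)$-category $\cK$.
\begin{enumerate}[(i)]
\item A morphism of $\FUN(T,\cK)$ is a left adjoint if and only if its components are left adjoints and its naturality squares have invertible mates.
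\item Restriction to the right adjoint identifies $\Lax(\fadj,\cK)$ with the full subcategory of $\FUN([1],\cK)$ on the right adjoints. Restriction to the left adjoint identifies $\ADJ(\cK)$ with the full subcategory of $\cK_{*/}$ on the left adjoints.
\item $\MND(\cK)\simeq\Alg(\Omega\cK)$, and the monad of a left adjoint $k$ is $k^Rk$. Algebra maps $S\to k^Rk$ correspond to right $S$-actions on $k$. A morphism $y\colon k\to k'$ of $\ADJ(\cK)$ induces the algebra map that corresponds to the action of $k^Rk$ on $yk\simeq k'$.
\item If $\cK$ has Kleisli objects, then $\ADJ(\cK)\to\MND(\cK)$ has a fully faithful left adjoint, whose image consists of the Kleisli adjunctions.
\end{enumerate}
\end{thm}

Up to duality these are \cite[Theorems 4.6, 1.1, 1.4, 1.2]{Hau}, which build on \cite{RV}; see \cite[Theorem 1.1]{Heine} for (iv) in this generality and \cite[\S\S4.7.1, 4.7.3]{HA} for the description by actions. We will also use the elementary fact that a natural transformation of functors of $(\infty,2)$-categories has an invertible mate at any left adjoint of the source.

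\begin{defn}
Let $\cE$ be a pointed $(\infty,3)$-category, and point $[1]$ at $0$. Let $\PT(\cE)\subseteq[[1],\cE]$ be the subcategory containing only those $2$-morphisms whose filling $3$-morphism is invertible. Its objects are pairs $(X,f\colon *\to X)$. By Remark~\ref{rmk:arrow} and \cite[\S3]{Hau} its mapping $(\infty,2)$-categories are
\begin{equation}\label{eq:comma}
\PT(\cE)\big((X,f),(X',f')\big)\simeq\cE(X,X')\times_{\cE(*,X')}\cE(*,X')_{/f'}.
\end{equation}
We write $(Y,a\colon Yf\to f')$ for an object of \eqref{eq:comma}. The projection $\PT(\cE)\to\cE$ detects invertibility of $2$- and $3$-morphisms.
\end{defn}

\begin{thm}[{Johnson-Freyd--Reutter \cite[\S3]{JFR}; cf.\ \cite{JFS,Masuda}}]\label{thm:doctr}
Restriction to the left adjoint identifies $\ADJ(\cE)$ with the subcategory of $[[1],\cE]$ where the fillers of all cells are left adjoints. If $\cE$ is an $(\infty,3)$-category, this is the locally full subcategory of $\PT(\cE)$ on the objects $(X,f)$ and morphisms $(Y,a)$ for which $f$ and $a$ are left adjoints.
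\end{thm}

The next lemma is a case of Kelly's doctrinal adjunction \cite{Kelly}.

\begin{lemma}\label{lem:PTadj}
A morphism $(Y,a)\colon(X,f)\to(X',f')$ of $\PT(\cE)$ is a left adjoint if and only if $Y$ is a left adjoint and the mate $\bar a\colon f\to Y^Rf'$ is invertible. The right adjoint is then $(Y^R,\bar a^{-1})$. In particular, if $(Y,a)$ lies in $\ADJ(\cE)$, so does the whole adjunction.
\end{lemma}
\begin{proof}
Let $a'\colon Y^Rf'\to f$. The unit of $Y\dashv Y^R$ lifts to a $2$-morphism $\id\to(Y^R,a')(Y,a)$ if and only if $a'\bar a\simeq\id$, and the counit lifts if and only if $\bar aa'\simeq\id$. Given such lifts, the two triangle composites are invertible because their images in $\cE$ are, and this suffices for an adjunction.
\end{proof}

\begin{defn}
Put $\Ret(\cC):=[\fadj\wedge\fadj,\cC]\simeq\ADJ(\ADJ(\cC))$. By Lemma~\ref{lem:PTadj} an object is a morphism $\kappa=(k,m)\colon(*,\id)\to(X,f)$ such that $f$, $k$ and $m\colon k\to f$ are left adjoints and the mate $\one\to k^Rf$ of $m$ is invertible. With $g=k^R$ this is exactly the data (A).
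\end{defn}

\begin{thm}[{Johnson-Freyd--Reutter \cite[\S1]{JFR}}]\label{thm:JFR}
For a pointed $(\infty,3)$-category $\cC$, the category $[\fmnd\wedge\fmnd,\cC]\simeq\MND(\MND(\cC))$ is naturally equivalent to the $\infty$-category of bialgebras in $\Omega^2\cC$. The restriction functor $H$ from $\Ret(\cC)$ lands in the coHopf algebras. Every coHopf algebra in a presentably $\mathbb{E}_2$-monoidal $\infty$-category $\cB$ comes from a retract in some $\cC'$ with $\Omega^2\cC'\simeq\cB$.
\end{thm}

\section{Effective Adjunctions}\label{sec:eff}
Here we state our completeness hypothesis, and record some standard consequences of the monadicity theorem that it makes available.

\begin{defn}
An $(\infty,2)$-category $\cK$ \emph{has local realizations} if its mapping $\infty$-categories have geometric realizations, preserved by composition in each variable. In such a $\cK$, a left adjoint $l\colon x\to y$ with right adjoint $r$ is \emph{effective} if the augmentation $|(lr)^{\bullet+1}|\to\id_y$ is invertible. Functors that preserve local realizations preserve effective left adjoints.
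\end{defn}

\begin{lemma}\label{lem:eff}
Let $l\colon x\to y$ be left adjoint to $r$ in an $(\infty,2)$-category $\cK$ with local realizations.
\begin{enumerate}[(i)]
\item $l$ is effective if and only if $r$ is monadic. In this case $l$ is also a Kleisli morphism: $l^*\colon\cK(y,w)\to\cK(x,w)$ is monadic for all $w$.
\item If $l$ is effective and $a\colon y\to z$ is such that $al$ is a left adjoint, then $a$ is a left adjoint. If moreover $rl\to(al)^Ral$ is invertible, then so is the unit $\id\to a^Ra$.
\end{enumerate}
\end{lemma}
\begin{proof}
The functors $r_*$ and $l^*$ are right adjoints and preserve realizations. If $l$ is effective they are conservative, hence monadic by \cite[Theorem 4.7.3.5]{HA}. Conversely, $r_*$ splits the bar construction, so $l$ is effective if $r_*$ is conservative. This proves (i).

For (ii), by the Yoneda lemma and the dual of Theorem~\ref{thm:H}(i) we need left adjoints $a_!$ to the functors $a^*\colon\cK(z,w)\to\cK(y,w)$ that commute with postcomposition in $w$. We have
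\[ \Map(ur,va)\simeq\Map(u,val)\simeq\Map(u(al)^R,v), \]
so $a_!$ is defined, and commutes with postcomposition, on objects of the form $ur$. Every object of $\cK(y,w)$ is a realization of such objects, so both properties hold everywhere. The last claim holds because $r_*$ and $l^*$ are conservative.
\end{proof}

An $(\infty,2)$-category is \emph{presentable} if it underlies a $\mathrm{Cat}_\infty$-module in $\mathrm{Pr}^L$. It then has Eilenberg--Moore objects for monads and comonads \cite{Heine}. A $\mathrm{Cat}_\infty$-valued presheaf on it that takes weighted colimits to limits is representable: its presheaf of underlying spaces is representable, and tensors with $[1]$ show that the same object represents the presheaf itself.

\begin{defn}\label{defn:adm}
An $(\infty,3)$-category is \emph{locally presentable} if its mapping $(\infty,2)$-categories are presentable and composition preserves weighted colimits in each variable. A pointed $(\infty,3)$-category $\cC$ is \emph{admissible} if
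\begin{enumerate}[(1)]
\item it is locally presentable,
\item each $\cC(X,Y)$ has local realizations, and these are preserved by composition with $1$-morphisms on either side,
\item every monad on $*$ has an Eilenberg--Moore object in $\iota_2\cC$.
\end{enumerate}
Lemma~\ref{lem:eff} then applies both to $\iota_2\cC$ and to each $\cC(X,Y)$.
\end{defn}

\begin{ex}\label{ex:adm}
Let $\mathcal{V}$ be the presentably symmetric monoidal $\infty$-category of small $\infty$-categories with geometric realizations \cite[\S4.8]{HA}, and let $\cM$ be an algebra in $\Mod_{\mathcal{V}}(\mathrm{Pr}^L)$. The presentable right $\cM$-modules form a category $\cC$ enriched in $\Mod_{\mathcal{V}}(\mathrm{Pr}^L)$, which gives (1) and (2). We point $\cC$ at $\cM$, so that $\Omega\cC\simeq\cM$. The Eilenberg--Moore object of an algebra $S$ is $\mathrm{LMod}_S(\cM)$, so $\cC$ is admissible.

Given a presentably $\mathbb{E}_2$-monoidal $\infty$-category $\cB$, we can pass to the next universe and let $\cM$ consist of the $\cB$-modules among large $\infty$-categories with small colimits. Then $\Omega^2\cC\simeq\cB$.
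\end{ex}

\section{Oplax Morphisms of Monads}\label{sec:mnd}
We now use transposition to describe the morphisms of $\MND(\cE)$ and to prove Theorem~\ref{thm:mnd}. Throughout this section $\cE$ is a pointed $(\infty,3)$-category.

\begin{notation}
Let $\cK:=\iota_2\Lax([1],\cE)$, with base object $*:=\id_*$, and let $p\colon\cK\to(\iota_2\cE)^{\times2}$ be the projection. Subscripts denote fibres of $p$ and of the functors it induces.
\end{notation}

\begin{propn}\label{propn:hom}
For a pointed $(\infty,2)$-category $A$ and pointed functors $F_0,F_1\colon A\to\cE$, there is a natural equivalence between $[A,\cE](F_0,F_1)^\circ$ and the fibre of $[A,\cK]\to[A,\iota_2\cE]^{\times2}$ at $(F_0,F_1)$.
\end{propn}
\begin{proof}
By Remark~\ref{rmk:arrow} and \eqref{eq:transp}, the former is the fibre of $[A,\Lax([1],\cE)]\to[A,\cE]^{\times2}$. A $3$-morphism of $\Lax([1],\cE)$ is invertible if both of its components are, so $\cK$ is the pullback of $\Lax([1],\cE)$ to $(\iota_2\cE)^{\times2}$. The functor $[A,-]$ preserves this pullback.
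\end{proof}

\begin{remark}\label{rmk:oplax}
By Theorem~\ref{thm:H}(iii) it follows that $\MND(\cE)(S_0,S_1)$ is an $\infty$-category, opposite to the fibre of $\Alg(\Omega\cK)$ at $(S_0,S_1)$. This fibre consists of the algebras in the non-symmetric $\infty$-operad obtained by pulling back $(\Omega\cK)^\otimes$ along the algebra $(S_0,S_1)$. By Remark~\ref{rmk:arrow}, the colours of that $\infty$-operad are the morphisms $\phi\colon S_0\to S_1$ of $\Omega\cE$, and its operations $(\phi_1,\dots,\phi_n)\to\phi$ are the morphisms
\[ \phi\circ\mu\to\mu\circ(\phi_1\otimes\dots\otimes\phi_n)\quad\text{in }\Omega\cE(S_0^{\otimes n},S_1). \]
Here $\mu$ is the multiplication, and from now on $\otimes$ is the monoidal product of $\Omega\cE$. So the morphisms of $\MND(\cE)$ are the \emph{oplax monoidal morphisms}, and its $2$-morphisms are the monoidal transformations.
\end{remark}

This description has the following immediate consequence.

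\begin{cor}\label{cor:operad}
Let $\Phi\colon\cE\to\cE'$ be a pointed functor of $(\infty,3)$-categories and $S_1\in\MND(\cE)$. If $\Omega\cE(P,S_1)\to\Omega\cE'(\Phi P,\Phi S_1)$ is an equivalence for all $P$, then so is $\MND(\cE)(S_0,S_1)\to\MND(\cE')(\Phi S_0,\Phi S_1)$ for all $S_0$. \qed
\end{cor}

\begin{lemma}\label{lem:mndadj}
A map of algebras $u\colon S\to S'$ that is a right adjoint in $\Omega\cE$ is also a right adjoint in $\MND(\cE)$.
\end{lemma}
\begin{proof}
By \eqref{eq:transp} and \eqref{eq:loops}, functors $T\to\MND(\cE)$ correspond to algebras in $\iota_1\Lax(T,\Omega\cE)$. For $T=[1]$, the map $u$ gives an algebra whose underlying object is a right adjoint and whose structure maps are commutative squares. By Theorem~\ref{thm:H}(ii) it lies in the monoidal subcategory $\iota_1\Lax(\fadj,\Omega\cE)$.
\end{proof}

To prove Theorem~\ref{thm:mnd} we regard an oplax morphism as a monad in $\cK$ and construct a Kleisli object for it relative to $p$. This is modelled on the classical strictifications of lax functors and lax morphisms \cite{Street,BKP}.

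\begin{remark}\label{rmk:fibr}
We need three consequences of Remark~\ref{rmk:arrow}. We write $\Hom$ for $\infty$-categories of $2$-morphisms in $\cE$.
\begin{enumerate}[(a)]
\item The fibre $\cK(t,z)_{(x_0,x_1)}$ is $\Hom(zx_0,x_1t)^{\mathrm{op}}$. The space of morphisms $c\to c'$ over $(e_0,e_1)\colon(x_0,x_1)\to(x_0',x_1')$ is $\Map(c'\circ ze_0,\,e_1t\circ c)$, computed in $\Hom(zx_0,x_1't)$.
\item Such a morphism is therefore $p$-cocartesian if $e_0$ and its filling $3$-morphism are invertible, and $p$-cartesian if $e_1$ and its filling $3$-morphism are invertible. Both classes are closed under whiskering. They provide cocartesian lifts of all pairs $(\id,e_1)$ and cartesian lifts of all pairs $(e_0,\id)$.
\item Let $a_i\colon X_i\to Z_i$, with $a_1$ a right adjoint. The unit of $a_1^L\dashv a_1$ defines a morphism $z':=a_1^Lza_0\to z$ of $\cK$ over $a=(a_0,a_1)$. By (a), composition with it exhibits $\cK(t,z')$ as the pullback of $\cK(t,z)$ along $a\circ-$.
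\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:mnd}]
Let $k_i\colon *\to X_i$ be left adjoint to $g_i$, for $i=0,1$. Write $X$, $k$, $g$ for the resulting pairs in $(\iota_2\cE)^{\times 2}$. By Proposition~\ref{propn:hom} we must find a fully faithful left adjoint to
\begin{equation}\label{eq:fibrefun}
\ADJ(\cK)_k\to\Alg(\Omega\cK)_{gk}.
\end{equation}
So let $S$ be a monad on $*$ in $\cK$ that lies over $gk$.

\emph{Step 1: the universal module.} Give $k$ its canonical right $gk$-action, and consider the functor
\[ F\colon\cK_X\simeq\cE(X_0,X_1)^\circ\to\mathrm{Cat}_\infty,\qquad F(w):=\RMod_S(\cK(*,w))_k. \]
The functors $w\mapsto\Hom(wx_0,x_1)$ take weighted colimits in $\cE(X_0,X_1)$ to limits. By Remark~\ref{rmk:fibr}(a) they determine both the fibres and the morphism spaces of $\cK(*,w)$ over $\iota_1\cE(*,X_0)\times\iota_1\cE(*,X_1)$. Hence $\cK(*,-)$ takes weighted limits in $\cK_X$ to weighted limits over this base. Forming modules and taking fibres commute with such limits, so $F$ preserves weighted limits. Since $\cE(X_0,X_1)$ is presentable, $F$ is corepresented by an object $Y\in\cK_X$ with a right $S$-module $\kappa\colon *\to Y$ over $k$. Using Remark~\ref{rmk:fibr}(c) we deduce that
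\begin{equation}\label{eq:univ}
-\circ\kappa\colon\cK(Y,z)_a\xrightarrow{\ \sim\ }\RMod_S(\cK(*,z))_{ak}
\end{equation}
for every $z\in\cK$ and every $a\colon X\to p(z)$ such that $a_1$ is a right adjoint.

\emph{Step 2: $\kappa$ is a left adjoint with monad $S$.} Apply \eqref{eq:univ} with $z=*$ and $a=g$ to the free module $S$. We get $\gamma\colon Y\to *$ over $g$ and an equivalence of right modules $\gamma\kappa\simeq S$. The unit of $S$ gives $\eta\colon\id\to\gamma\kappa$.

Next factor the counit $e\colon kg\to\id_X$ through $b:=(k_0g_0,\id_{X_1})$. Remark~\ref{rmk:fibr}(b) gives a cocartesian lift $\kappa\gamma\to h_1$ of $kg\to b$ and a cartesian lift $h_2\to\id_Y$ of $b\to\id_X$. They remain cocartesian and cartesian after whiskering with $\kappa S^n$. Mapping spaces of modules are the totalizations $\mathrm{Tot}\,\Map(NS^\bullet,N')$, so $\kappa\gamma\kappa\to h_1\kappa$ and $h_2\kappa\to\kappa$ are also cocartesian and cartesian as maps of modules. Applying \eqref{eq:univ} with $a=b$ we get
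\[ \Map(\kappa\gamma,\id_Y)_e\simeq\Map(h_1,h_2)_{\id}\simeq\Map_S(h_1\kappa,h_2\kappa)_{\id}\simeq\Map_S(\kappa S,\kappa)_{ek}. \]
Let $\tilde e\colon\kappa\gamma\to\id_Y$ correspond to the action map. The triangle composite $\kappa\to\kappa\gamma\kappa\to\kappa$ is the identity, since the action is unital. The triangle composite $\gamma\to\gamma\kappa\gamma\to\gamma$ lies over $\id_g$, and whiskering with $\kappa$ turns it into the identity $S\to SS\to S$. It is therefore invertible by \eqref{eq:univ}. Hence $\kappa\dashv\gamma$. The algebra map $S\to\gamma\kappa$ that classifies the action is an equivalence, and lies over the identity of $gk$.

\emph{Step 3: the universal property.} Let $\kappa'\colon *\to w$ be any left adjoint over $k$. By Theorem~\ref{thm:H}(ii), the $\infty$-category of maps $\kappa\to\kappa'$ in $\ADJ(\cK)_k$ is the fibre at $\kappa'$ of
\[ \cK_X(Y,w)\simeq\RMod_S(\cK(*,w))_k\to\cK(*,w)_k. \]
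This is the space of $S$-actions on $\kappa'$ over the action of $gk$ on $k$. By Theorem~\ref{thm:H}(iii), the functor \eqref{eq:fibrefun} identifies it with the space of algebra maps $S\to\kappa'^R\kappa'$ over $\id_{gk}$. Thus $S\mapsto\kappa$ is left adjoint to \eqref{eq:fibrefun}, and the unit is invertible by Step 2.
\end{proof}

\section{Retracts and Fibre Functors}\label{sec:ret}
Our next aim is Theorem~\ref{thm:L1}. For a pointed $(\infty,3)$-category $\cC$ we abbreviate
\[ \cD:=\ADJ(\cC)\subseteq\cD^+:=\PT(\cC), \]
so that $\Ret(\cC)\simeq\ADJ(\cD)$. If $\cC$ is locally presentable then so is $\cD^+$, because the projection from \eqref{eq:comma} to $\cC(X,X')$ creates weighted colimits.

\begin{defn}
A \emph{fibre functor} in $\cC$ is an object of $\MND(\cD)$. By \eqref{eq:comma} the unit of $\Omega\cD^+$ is terminal, and the monoidal projection to $\Omega\cC$ induces a monoidal equivalence $\Omega\cD^+\simeq(\Omega\cC)_{/\one}$. A fibre functor is therefore an augmented algebra $\eps\colon S\to\one$ such that $\eps$ has a right adjoint $r$ in $\Omega\cC$. It is \emph{Hopf} if the mate $\pi\colon\mu\circ(S\otimes r)\to r\eps$ of the square
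\begin{equation}\label{eq:hopfsq}
\begin{tikzcd}
S\otimes S\arrow{r}{S\otimes\eps}\arrow{d}[swap]{\mu} & S\arrow{d}{\eps}\\
S\arrow{r}{\eps} & \one
\end{tikzcd}
\end{equation}
is invertible.\footnote{This is the Hopf condition on adjunctions of Brugui\`eres, Lack and Virelizier \cite{BLV}, in dual form.} Let $\Fib(\cC)\subseteq\MND(\cD)$ be the full subcategory of Hopf fibre functors. We write $\one_\eps$ for $\one$ with the left $S$-action given by $\eps$; this module structure determines the augmentation.
\end{defn}

\begin{lemma}\label{lem:rethopf}
Let $\kappa=(k,m)$ be a retract on $(X,f)$, with fibre functor $\eps\colon S=gk\to\one$. Then the map of $S$-modules $gm\colon gk\to gf$ is $\eps\colon S\to\one_\eps$, and $S$ is Hopf.
\end{lemma}
\begin{proof}
Let $\gamma$ be the right adjoint of $\kappa$, and regard $m$ as a $2$-morphism $\kappa\to(f,\id)$ in $\cD$. By Lemma~\ref{lem:PTadj}, $\gamma\circ(f,\id)$ is terminal in $\Omega\cD^+$. So $\gamma m$ is the map from the free $S$-module to the terminal one, which proves the first claim. The square \eqref{eq:hopfsq} is then the image under $g$ of the naturality square of the counit $kg\to\id$ at the left adjoint $m$, so its mate is invertible.
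\end{proof}

\begin{propn}\label{propn:XS}
Let $\cC$ be admissible. Every Hopf fibre functor $S$ comes from a retract $\kappa_S=(k,m)$ on some $(X,f)$, such that $\kappa_S$ is effective in $\iota_2\cD^+$ and $m$ is effective in $\cC(*,X)$.
\end{propn}
\begin{proof}
Let $g\colon X\to *$ be the Eilenberg--Moore object of $S$. Its left adjoint $k$ is effective. Let $m\colon k\to f$ correspond to the map of modules $\eps\colon S\to\one_\eps$.

\emph{$m$ is a left adjoint.} It is the realization of the map of simplicial objects $(kg)^{\bullet+1}m$, whose terms $kS^j\eps$ are left adjoints. The degeneracies, and the faces that do not use the rightmost counit, are naturality squares at $\eps$ of $2$-morphisms $kS^j\to kS^{j'}$. The remaining faces are images of \eqref{eq:hopfsq} under $kS^{j-1}$. All of these have invertible mates, so $(kg)^{\bullet+1}m$ is a left adjoint in $\FUN(\Delta^{\mathrm{op}},\cC(*,X))$ by Theorem~\ref{thm:H}(i). Realization is a functor of $(\infty,2)$-categories, so $m$ has a right adjoint $n$.

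\emph{$m$ is effective.} The same resolution shows that $g\circ-\colon\cC(*,X)\to\Omega\cC$ detects invertibility of $2$-morphisms. It also preserves local realizations, so it suffices to show that $\eps$ is effective. The augmented simplicial object $(\eps r)^{\bullet+1}\to\id$ splits after precomposition with $\eps$. As $\eps$ has a section, namely the unit of $S$, it was split already.

\emph{$f$ is a left adjoint.} For $q\in\cC(*,X)$ and $Z\in\cC$, the functor $q\circ-\colon\cC(Z,*)\to\cC(Z,X)$ has a right adjoint $R^q$ by presentability. By the Yoneda lemma and Theorem~\ref{thm:H}(i), $q$ is a left adjoint if and only if the canonical map
\[ \beta_q\colon(R^qx)z\to R^q(xz) \]
is invertible for all $x\colon Z\to X$ and $z\colon Z'\to Z$. The map $\beta_q$ is natural in $q$, so $m\dashv n$ induces adjunctions on its source and its target, and $\beta$ commutes with both adjoints. The morphism $R^fx\to R^kx$ represents the functors $(mw)^*\colon\Hom(fw,x)\to\Hom(kw,x)$. These are monadic because $mw$ is effective. So $R^fx\to R^kx$ is monadic, and likewise $R^f(xz)\to R^k(xz)$. By Lemma~\ref{lem:eff}(i), so is $(R^fx)z\to(R^kx)z$. Thus $(\beta_f,\beta_k)$ is a map of monadic adjunctions in which $\beta_k$ is invertible, and $\beta_f$ is invertible by \cite[Corollary 4.7.3.16]{HA}.

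The mate $\one\to gf$ of $m$ is the identity, so $\kappa_S:=(k,m)$ is a retract. Its fibre functor is the given one by Lemma~\ref{lem:rethopf}. Finally $\kappa_S$ is effective because $k$ is, since $\cD^+\to\cC$ creates the colimit in question.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L1}]
Proposition~\ref{propn:XS} gives essential surjectivity. It remains to show that for retracts $\kappa_i=(k_i,m_i)$ with fibre functors $S_i$, the map
\begin{equation}\label{eq:ff}
\|\ADJ(\cD)(\kappa_0,\kappa_1)\|\to\|\MND(\cD)(S_0,S_1)\|
\end{equation}
is an equivalence.

First suppose that $m_0$ is effective. By Theorem~\ref{thm:doctr}, an object of $\ADJ(\cD^+)(\kappa_0,\kappa_1)$ is a morphism $(Y,a)$ of $\cD^+$ together with a left adjoint $c\colon(Y,a)\kappa_0\to\kappa_1$. Then $a\circ Ym_0\simeq m_1\circ c$ is a left adjoint and $Ym_0$ is effective. By Lemma~\ref{lem:eff}(ii) $a$ is a left adjoint, so $(Y,a)$ lies in $\cD$. Since $\cD\subseteq\cD^+$ is locally full, the source of \eqref{eq:ff} is unchanged if we replace $\cD$ by $\cD^+$. The same is true of the target, by Corollary~\ref{cor:operad}. Now Theorem~\ref{thm:mnd}, applied to $\cD^+$, shows that \eqref{eq:ff} is an equivalence.

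For general $\kappa_0$, Lemma~\ref{lem:eff}(i) gives a morphism $j$ of $\cD^+$ with $j\kappa_{S_0}\simeq\kappa_0$ that induces the identity of $S_0$. It lies in $\cD$ by the previous paragraph. By Lemma~\ref{lem:eff}(ii) it has a right adjoint with invertible unit, and this adjunction lies in $\cD$ by Lemma~\ref{lem:PTadj}. As the unit is invertible, the adjunction lifts to $(\iota_2\cD)_{*/}$, and so gives an adjunction in $\Ret(\cC)$ by Theorem~\ref{thm:H}(ii). Hence $j\colon\kappa_{S_0}\to\kappa_0$ is invertible in $L_1\Ret(\cC)$, which reduces us to the first case.
\end{proof}

\section{Fibre Functors and Hopf Algebras}\label{sec:hopf}
In this section we construct a right adjoint to $\Fib(\cC)\to\coHopf(\Omega^2\cC)$ and deduce Theorem~\ref{thm:tannaka}.

\begin{remark}\label{rmk:Psi}
Let $\Phi\colon\cD\to\MND(\cC)$ be the restriction functor. The bialgebra of a retract with fibre functor $S$ is $\Phi S$. By \eqref{eq:loops}, the monoidal functor $\Phi\colon\Omega\cD\to\Omega\MND(\cC)$ is dual to the functor $\ADJ\to\MND$ for $(\Omega\cC)^\circ$. It therefore takes a left adjoint $\eps\colon P\to\one$ to the comonad $\eps\eps^R$.

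If $\Omega\cC$ is presentable, Theorem~\ref{thm:H}(iv) shows that this functor has a fully faithful right adjoint $\Psi$, whose image consists of the comonadic morphisms to $\one$. As $\Phi$ is monoidal, the adjunction lifts to algebras. So each bialgebra $A$ comes from a comonadic fibre functor $\Psi A$, and each fibre functor has an algebra map $S\to\Psi\Phi S$ that $\Phi$ inverts.
\end{remark}

\begin{propn}\label{propn:PsiHopf}
If $\Omega\cC$ is presentable and $A$ is a coHopf algebra in $\Omega^2\cC$, then $\Psi A$ is Hopf.
\end{propn}

Classically one proves this by recognizing $\eps\pi r$ as a fusion operator \cite{BLV}. We instead deduce it from Theorem~\ref{thm:JFR}, which avoids any matching of braiding conventions. Call a fibre functor \emph{weakly Hopf} if $\eps\pi$ is invertible.

\begin{lemma}\label{lem:weak}
Let $u\colon S\to S'$ be a map of augmented algebras between fibre functors, such that $\Phi u$ is invertible. Then $S$ is weakly Hopf if and only if $S'$ is.
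\end{lemma}
\begin{proof}
The source $\eps\otimes\eps r$ and the target $\eps r\eps$ of $\eps\pi$ both factor through $\eps$. They therefore take the $\eps$-split diagram $\id_S\to(r\eps)^{\bullet+1}$ to limit diagrams. It follows that $\eps\pi$ is invertible if and only if $\eps\pi r$ is, and similarly for $S'$.

Let $\theta\colon ur\to r'$ be the mate of $\eps'u\simeq\eps$. Then $\eps'\theta$ underlies $\Phi u$, so it is invertible. Mates are compatible with pasting, which gives
\[ \theta\eps\circ u\pi\simeq\pi'u\circ\mu'(u\otimes\theta). \]
Both $\theta\eps$ and $\mu'(u\otimes\theta)$ become invertible after applying $\eps'$. Hence $\eps\pi r$ is equivalent, as an arrow, to $\eps'\pi'ur$. Since the source and target of $\eps'\pi'$ factor through $\eps'$, the map $\theta$ identifies this in turn with $\eps'\pi'r'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propn:PsiHopf}]
Fibre functors and their bialgebras depend only on the monoidal $(\infty,2)$-category $\Omega\cC$, so we may speak of them in any monoidal $(\infty,2)$-category $\cM$. Let $\widehat{\cM}$ denote the $\mathrm{Cat}_\infty$-valued presheaves on $\cM$ with Day convolution \cite{Hinich}, in a sufficiently large universe. This is presentable and functorial in $\cM$, and $\cM\to\widehat{\cM}$ is monoidal and fully faithful.

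Put $\cB:=\Omega^2\cC$, and let $S_0$ be the fibre functor $\Psi A$ formed in $\widehat{B\cB}$, where $B\cB$ is the delooping. Suppose we are given a fully faithful $\mathbb{E}_2$-monoidal functor $\cB\to\Omega\cM$ and a fibre functor $S_1$ in $\cM$ with bialgebra $A$. The images of $S_0$ and $S_1$ in $\widehat{\cM}$ both map to the fibre functor $\Psi A$ formed there, by maps that $\Phi$ inverts. The functors from $\widehat{B\cB}$ and $\cM$ to $\widehat{\cM}$ are fully faithful on endomorphisms of the unit, so they detect invertibility of $\eps\pi r$. By Lemma~\ref{lem:weak} and its proof, $S_1$ is weakly Hopf if and only if $S_0$ is.

Now Theorem~\ref{thm:JFR}, applied to presheaves on $\cB$, provides one such $S_1$ that comes from a retract. It is Hopf by Lemma~\ref{lem:rethopf}. So $S_0$ is weakly Hopf, and hence so is $\Psi A$ in $\Omega\cC$. As $\Psi A$ is comonadic, $\eps$ is representably conservative, and so $\pi$ is invertible.
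\end{proof}

\begin{cor}\label{cor:FibHopf}
If $\cC$ is admissible, then $\Phi\colon\Fib(\cC)\to\coHopf(\Omega^2\cC)$ has a fully faithful right adjoint, whose image consists of the comonadic Hopf fibre functors.
\end{cor}
\begin{proof}
The functor lands in coHopf algebras by Proposition~\ref{propn:XS} and Theorem~\ref{thm:JFR}. By Proposition~\ref{propn:PsiHopf}, every coHopf algebra comes from a comonadic object of $\Fib(\cC)$. If $S_1$ is comonadic, then $\Omega\cD(P,S_1)\simeq\Map(\Phi P,\Phi S_1)$ for all $P$ by Remark~\ref{rmk:Psi}. Corollary~\ref{cor:operad} now gives $\Fib(\cC)(S_0,S_1)\simeq\Map(\Phi S_0,\Phi S_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tannaka}]
Combine Corollary~\ref{cor:FibHopf} with Theorem~\ref{thm:L1} and Proposition~\ref{propn:XS}. The right adjoint takes $A$ to the retract $\kappa_{\Psi A}$.
\end{proof}

\begin{remark}\label{rmk:noadj}
Suppose $\cC$ is admissible and $H\colon\Ret(\cC)\to\coHopf(\Omega^2\cC)$ itself has a right adjoint. Its value at the trivial Hopf algebra is a terminal retract $\kappa$. Write $[1]\odot\kappa$ for the tensor in $\cD^+(*,(X,f))$. The projection $c\colon[1]\odot\kappa\to\kappa$ is a left adjoint, so it defines a morphism from the trivial retract to $\kappa$, as does $\id_\kappa$. These two morphisms must be equivalent, so $c$ is invertible. Applying $g$, and using that $\one$ is a retract of $gk$, we find that $[1]\odot\one\to\one$ is invertible. Hence $\Omega^2\cC$ is an $\infty$-groupoid.
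\end{remark}

\section{Dualizable Hopf Algebras and Artin Algebras}\label{sec:fin}
Finally, we prove the two parts of Theorem~\ref{thm:fin}. By Theorem~\ref{thm:L1}, both can be checked in $L_1\Fib(\cC)$.

\begin{propn}\label{propn:local}
Let $\cC$ be admissible and let $\eps\colon S\to\one$ be a Hopf fibre functor with a left adjoint $\lambda$. Then $S\to\Psi\Phi S$ is a right adjoint in $\Fib(\cC)$.
\end{propn}
\begin{proof}
Let $\eps'\colon S'\to\one$ be the Eilenberg--Moore object of the monad $\eps\lambda$ in $\Omega\cC$, with left adjoint $\lambda'$. Lemma~\ref{lem:eff} gives $v\colon S'\to S$ with $v\lambda'\simeq\lambda$, and a right adjoint $u$ of $v$ with invertible unit. Then $\eps'u\simeq\eps$ and $\eps v\simeq\eps'$. So $\eps'$ is a left adjoint, and $v\dashv u$ is an adjunction in $\Omega\cD$. In particular $\Phi u$ is invertible, as $\Omega\MND(\cC)$ is an $\infty$-category.

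A monadic functor is conservative and creates limits, so $\eps'$ is also comonadic. Hence $u$ is the morphism underlying the algebra map $S\to\Psi\Phi S$, and Lemma~\ref{lem:mndadj} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fin}(i)]
By Proposition~\ref{propn:local}, the objects in question lie in the reflective subcategory of Theorem~\ref{thm:tannaka}, so $H$ is fully faithful on them. Their coHopf algebras are dualizable, since $\eps\lambda\dashv\eps r$.

Conversely, let $A$ be a dualizable coHopf algebra, so that $A\colon\one\to\one$ has a left adjoint $T$ in $\Omega\cC$. We must show that $\eps\colon\Psi A\to\one$ has a left adjoint; this is a form of a theorem of Eilenberg and Moore \cite{EM}. For $w\in\Omega\cC$, extend $T\circ-$ and the comonad $A\circ-$ by colimits to presheaves on $\Omega\cC(w,\one)$. The extended comonad preserves limits and colimits, so the forgetful functor from its coalgebras has a left adjoint $\lambda_w$. The composite $\eps\lambda_w$ is left adjoint to the comonad, so it is the extension of $T\circ-$. Therefore $\lambda_w$ preserves representables, and restricts to a left adjoint of $\Omega\cC(w,\Psi A)\to\Omega\cC(w,\one)$.

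These left adjoints commute with precomposition in $w$. Indeed, the conservative functor $\eps$ takes the comparison map to the one for the left adjoints $T\circ-$ of $A\circ-$, which is invertible. So $\eps$ has a left adjoint in $\Omega\cC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fin}(ii)]
Let $R$ be a commutative Artin local $\Bbbk$-algebra with residue field $\Bbbk$. The monoidal functor $\eps=\Bbbk\otimes_R-\colon\Mod_R\to\Mod_\Bbbk$ between ordinary module categories has a cocontinuous right adjoint that satisfies the projection formula. It is thus a Hopf fibre functor, with trivial bialgebra $\Bbbk\otimes_R\Bbbk=\Bbbk$.

By Remark~\ref{rmk:oplax}, a morphism $\phi\colon\Mod_{R_0}\to\Mod_{R_1}$ in $\Fib(\cC)$ is a cocontinuous linear oplax monoidal functor with a monoidal isomorphism $\eps_1\phi\cong\eps_0$. Its counit $\phi(R_0)\to R_1$ is an isomorphism modulo the maximal ideal of $R_1$. That ideal is nilpotent, so $\phi(R_0)$ is cyclic and the counit is surjective. Comparing lengths, the counit is an isomorphism. The structure map $\phi(V\otimes W)\to\phi V\otimes\phi W$ is then invertible for $V=W=R_0$ by counitality, and in general by cocontinuity.

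So $\phi$ is strong monoidal, and is extension of scalars along the homomorphism $R_0\to R_1$ that it induces on endomorphisms of the unit. Every $\Bbbk$-algebra homomorphism occurs, since it automatically preserves the augmentations. A monoidal transformation between two such functors is the identity on the unit object. It therefore exists only if the homomorphisms agree, and is then unique; in particular the isomorphism $\eps_1\phi\cong\eps_0$ is unique. Hence $\Fib(\cC)(\Mod_{R_0},\Mod_{R_1})$ is equivalent to the set of $\Bbbk$-algebra homomorphisms $R_0\to R_1$, and so is its classifying space.
\end{proof}

\end{document}
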